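\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\Hi}{H^\infty}
\newcommand{\e}{\varepsilon}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\dist}{dist}


\begin{document}

\title[Thin points and $t$-analyticity]{Thin points and $t$-analytic sets: an elementary approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 46J15; Secondary 30H50}
\keywords{$t$-analytic sets; thin Blaschke products; Gleason parts; Douglas algebras; regularity points; closed prime ideals}

\begin{abstract}
Feinstein and Mortini showed that a maximal $t$-analytic set for $\Hi+C$ through a thin point is the closure of the Gleason part of that point. In this note we derive their theorem from the Schwarz lemma, the minimum principle and the density of the disk in $M(\Hi)$. Neither $QC$-level sets nor interpolation theorems are needed. We also give direct proofs of their results on open $t$-analytic sets, on the disk-algebra, and on pointwise regularity of Douglas algebras.
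\end{abstract}

\maketitle

\section{Introduction}

This note concerns the sets on which a Banach function algebra obeys an identity principle. They were introduced by Feinstein and Mortini \cite{fm}, under the name of $t$-analytic sets, in connection with Alling's conjecture on the closed prime ideals of $\Hi$.

Two theorems of \cite{fm} are designated there as main results. The first, Theorem 4.17, says that the kernel of a $t$-analytic set is prime. Its proof is a single step from the definition. We include that step, but we cannot simplify it and do not claim to. The second, Theorem 5.12, is the deepest result of the paper and is our principal subject:
\begin{quote}
\emph{If $x$ is a thin point and $E$ is a maximal $t$-analytic set for $\Hi+C$ with $x\in E$, then $E=\ov{P(x)}$.}
\end{quote}

The proof in \cite{fm}, which is the only one we know of, first places $E$ inside the $QC$-level set $Q(x)$ of $x$. It then quotes two substantial results. One is Izuchi's identity $Q(x)\cap\{|b|<1\}=P(x)$ for a thin Blaschke product $b$ vanishing at $x$. The other is Gorkin's theorem that $\ov{P(x)}$ is hull-kernel closed. (See \cite{fm} for the references, and \cite{gw} for the link between thin sequences, $QC$-level sets and the Sundberg--Wolff interpolation theorem \cite{sw}.)

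We use none of this. By repeating zeros of $b$ we show directly that every $h\in\Hi$ vanishing on $P(x)$ vanishes on $E$. The choice $h=f-f\circ L_x\circ b$, where $L_x$ is the Hoffman map, then exhibits each point of $E$ as a limit of points of $P(x)$.

Throughout, a Banach function algebra $A$ is unital and is viewed as an algebra of continuous functions on its spectrum $M(A)$. Its Shilov boundary is $\partial A$. The open unit disk is $\D$ and the unit circle is $\T$. Our reference for function theory is Garnett's book \cite{G}.

\section{The definitions and the classical background}

\subsection{Regularity points and $t$-analytic sets}

\begin{definition}[\cite{fs,fm}]
Let $A$ be a Banach function algebra.
\begin{enumerate}
\item We call $A$ \emph{pointwise regular} on $X\subseteq M(A)$ if each neighborhood in $M(A)$ of each $x\in X$ contains the closed support of some $f\in A$ with $f(x)=1$.
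\item We call $E\subseteq M(A)$ \emph{$t$-analytic} if no $f\in A$ vanishes on a non-empty relatively open subset of $E$ without vanishing on all of $E$.
\end{enumerate}
\end{definition}

\subsection{The spectrum of $\Hi$}

The following classical facts (see \cite[Chapters VIII--X]{G}) also form the setting of \cite{fm}.

\begin{enumerate}
\item[(F1)] $\Hi+C$ is a closed subalgebra of $L^\infty(\T)$ with spectrum $M(\Hi)\setminus\D$. Finite Blaschke products have modulus one on this spectrum. A \emph{Douglas algebra}, that is, a closed algebra $D$ with $\Hi\subsetneq D\subseteq L^\infty$, contains $\Hi+C$ and satisfies $\partial D=M(L^\infty)$.
\item[(F2)] $\D$ is dense in $M(\Hi)$ (Carleson's corona theorem).
\item[(F3)] (Hoffman \cite{ho}) Put $L_a(w)=(w+a)/(1+\ov aw)$ for $a\in\D$. For $x\in M(\Hi+C)$ there is a continuous map $L_x$ of $\D$ onto the Gleason part $P(x)\subseteq M(\Hi+C)$, with $L_x(0)=x$, such that $f\circ L_x$ is holomorphic for $f\in\Hi+C$. If $f\in\Hi$ and $a_\alpha\to x$, then $f\circ L_{a_\alpha}\to f\circ L_x$ locally uniformly.
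\end{enumerate}

Write $\rho(z,w)=|z-w|/|1-\ov wz|$. A sequence $(z_n)$ of distinct points of $\D$ is \emph{thin} if $\prod_{j\ne n}\rho(z_j,z_n)\to1$ as $n\to\infty$. Its cluster points in $M(\Hi)$ are called \emph{thin points}. A \emph{tail} of a Blaschke product is the Blaschke product left after finitely many zeros have been deleted.

\subsection{Plan of the note}

We keep the order of \cite{fm}. Section \ref{reg} treats pointwise regularity, and Section \ref{gen} the disk-algebra and prime ideals. The proof of the theorem on thin points consists of Lemmas \ref{tails} and \ref{disks} and Theorem \ref{thin}. It is independent of Sections \ref{reg} and \ref{gen}.

\section{Pointwise regularity of Douglas algebras}\label{reg}

In \cite{fm}, Theorem \ref{shilov} below is deduced from results of Gorkin and Mortini on $k$-hulls. A single function supplied by Axler's factorization theorem \cite{ax} is enough. For completeness we prove the case that we need. The argument is Axler's, preceded by a special case of the Douglas--Rudin approximation theorem \cite{dr}.

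\begin{lemma}[Axler]\label{axler}
If $\chi$ is the characteristic function of a measurable set $K\subseteq\T$, then $B\chi\in\Hi+C$ for some Blaschke product $B$.
\end{lemma}

\begin{proof}
Let $h$ be outer, with $|h|=2$ a.e.\ on $K$ and $|h|=1/2$ a.e.\ off $K$. Then $h^n/(h^n-1)\to\chi$ in $L^\infty$. As $|h^n-1|\ge1/2$ a.e., the outer factor of $h^n-1$ is invertible in $\Hi$. So its inner factor $\theta_n$ satisfies $\theta_nh^n/(h^n-1)\in\Hi$, and $\dist(\theta_n\chi,\Hi)\to0$. By Frostman's theorem, inner functions are uniform limits of Blaschke products. Hence $\dist(b_n\chi,\Hi)\to0$ for suitable Blaschke products $b_n$.

Choose tails $v_n$ of $b_n$ with $\prod|v_n(0)|>0$, and let $B$ be the Blaschke product formed with the zeros of all the $v_n$. Then $B/b_n=(B/v_n)(v_n/b_n)$ is a unimodular element of $\Hi+C$. Thus $\dist(B\chi,\Hi+C)\le\dist(b_n\chi,\Hi)\to0$.
\end{proof}

\begin{theorem}[{\cite[Theorem 3.1]{fm}}]\label{shilov}
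A Douglas algebra $D$ is pointwise regular on $X\subseteq M(D)$ if and only if $X\subseteq\partial D$.
\end{theorem}

\begin{proof}
No non-zero function in $D$ is supported in the open set $M(D)\setminus\partial D$. This gives the necessity.

Let $V$ be a neighborhood in $M(D)$ of $x\in\partial D=M(L^\infty)$. There are $f_1,\dots,f_m\in D$, all vanishing at $x$, such that the closed set
\[
W=\{y\in M(D):\max_j|f_j(y)|\le1\}
\]
lies in $V$. Let $\chi$ be the characteristic function of $\{\zeta\in\T:\max_j|f_j(\zeta)|\le1\}$, and take $g=B\chi\in D$ from Lemma \ref{axler}. Since $0\le1-\chi\le\sum|f_j|^2$ and $x$ is a character of $L^\infty$, we have $\chi(x)=1$, and so $|g(x)|=1$. For all $y\in M(D)$, $j$ and $n$,
\[
|g(y)|\,|f_j(y)|^n\le\|gf_j^n\|_\infty\le1 .
\]
Hence $g=0$ off $W$, and $g/g(x)$ is the required function.
\end{proof}

\section{$t$-analytic sets}\label{gen}

\subsection{The disk-algebra}

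The next proof uses the same classical facts as the original one, but avoids hull-kernel arguments.

\begin{theorem}[{\cite[Theorem 4.13]{fm}}]
Let $E\subseteq\ov\D$ be closed, with more than one point. Then $E$ is $t$-analytic for $A(\ov\D)$ exactly when both of the following hold:
\begin{enumerate}
\item no point of $E$ is isolated;
\item $I\cap E$ has positive length for each open arc $I\subseteq\T\setminus\ov{E\cap\D}$ meeting $E$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $a\in E$ is isolated, the function $z-a$ shows that $E$ is not $t$-analytic. If (2) fails for $I$, take $a\in I\cap E$. For a small closed disk $N$ centered at $a$, the set $N\cap E$ is a compact null subset of $\T$ different from $E$. By Fatou's theorem \cite[p.~80]{hof}, every compact null subset of $\T$ is the zero set of a function in $A(\ov\D)$. So again $E$ is not $t$-analytic.

Assume (1) and (2), and let $f\in A(\ov\D)$ vanish on $W\cap E\ne\emptyset$, with $W$ open in the plane. If $W$ meets $E\cap\D$, the zeros of $f$ accumulate in $\D$ by (1). If not, $W$ contains an arc as in (2), and $f$ vanishes on a subset of $\T$ of positive length. In both cases $f=0$.
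\end{proof}

\subsection{Prime ideals}

Here the argument is that of \cite{fm}.

\begin{theorem}[{\cite[Theorem 4.17]{fm}}]
If $E\neq\emptyset$ is $t$-analytic for a Banach function algebra $A$, then the closed ideal $\{f\in A:f|_E=0\}$ is prime.
\end{theorem}

\begin{proof}
The ideal is proper. If $fg=0$ on $E$ and $f(x)\ne0$ for some $x\in E$, then $g$ vanishes near $x$ in $E$, hence on $E$.
\end{proof}

\section{$t$-analyticity in $\Hi+C$}\label{corona}

The only functions that we need to construct are products of tails. This device goes back to Axler \cite{ax} and to Guillory and Sarason \cite{gs}. Izuchi \cite{iz} studied it systematically under the name of weak infinite powers.

\begin{lemma}\label{tails}
Let $u$ be a Blaschke product and let $\Omega\subseteq\D$. Suppose that $|u(z)|\to1$ as $|z|\to1$ within $\Omega$. Then there is $B\in\Hi$ such that
\[
|B|\ge1/2\ \text{ on }\Omega,\qquad B=0\ \text{ on }\{y\in M(\Hi+C):|u(y)|<1\}.
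\]
\end{lemma}

\begin{proof}
Let $u_k$ be $u$ with its first $k$ zeros deleted. Then $|u_k|\ge|u|$ on $\D$, and $|u_k|\to1$ uniformly on compact subsets of $\D$. By the hypothesis, $|u_k|\to1$ uniformly on $\Omega\cup\{0\}$. So for $j\ge1$ we can choose a tail $v_j$ with $v_j(0)>0$ and $|v_j|\ge2^{-2^{-j}}$ on $\Omega\cup\{0\}$. Then $B=\prod_jv_j$ is a convergent Blaschke product, and $|B|\ge1/2$ on $\Omega$. On $M(\Hi+C)$ we have $|v_j|=|u|$ by (F1), so $|B|\le|v_1\cdots v_k|=|u|^k$ there for every $k$.
\end{proof}

As a first application we obtain a result whose proof in \cite{fm} rests on Wolff's interpolation theorem for $QC\cap\Hi$.

\begin{theorem}[{\cite[Theorem 5.3]{fm}}]
A non-empty open subset $O$ of $M(\Hi+C)$ is never $t$-analytic for $\Hi+C$.
\end{theorem}

\begin{proof}
The set $O\cup\D$ is open in $M(\Hi)$, so it contains a closed neighborhood $N$ of a point of $O$. By (F2), $N\cap\D$ has points arbitrarily close to $\T$. Choose $z_n\in N\cap\D$ inductively with $\rho(z_j,z_n)\ge\exp(-2^{-n})$ for $j<n$. This sequence is thin, and its cluster points lie in $O$. Apply Lemma \ref{tails} to the Blaschke product with zeros $z_{2n}$ and to $\Omega=\{z_{2n+1}:n\ge1\}$. On $M(\Hi+C)$, the resulting $B$ vanishes near each cluster point of $(z_{2n})$, but at no cluster point of $(z_{2n+1})$.
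\end{proof}

The next lemma collects three observations that go back to Hoffman \cite{ho}; see also \cite{gw} for (c). For a thin sequence $(z_n)$ with Blaschke product $b$, let $c_n$ be $b$ with the zero $z_n$ deleted, and put $\Delta_n=\{z\in\D:\rho(z,z_n)\le1/2\}$.

\begin{lemma}\label{disks}
Let $x$ be a cluster point of the thin sequence $(z_n)$. After discarding finitely many $z_n$ and multiplying $b$ by a unimodular constant, we have:
\begin{enumerate}
\item[(a)] $\min_{\Delta_n}|c_n|\to1$;
\item[(b)] $\{z\in\D:|b(z)|<1/3\}\subseteq\bigcup_n\Delta_n$;
\item[(c)] $b(L_x(w))=w$ for $w\in\D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Thinness says that $|c_n(z_n)|\to1$. By the Schwarz--Pick lemma, $|c_n\circ L_{z_n}|\to1$ locally uniformly, which gives (a). Discarding zeros only increases the $|c_n|$, so we may assume that $|c_n|\ge2/3$ on $\Delta_n$ for every $n$.

Then $|b|\ge1/3$ on each circle $\partial\Delta_n$. Hence the $k$-th partial product of $b$ has modulus at least $1/3$ on these circles and on $\T$. By the minimum principle the same bound holds on $\D\setminus(\Delta_1\cup\dots\cup\Delta_k)$, where that product has no zeros. Letting $k\to\infty$ gives (b).

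Finally, $|b(L_{z_n}(w))|=|w|\,|c_n(L_{z_n}(w))|\to|w|$. By (F3), $|b(L_x(w))|=|w|$, so $b\circ L_x$ is a rotation. A unimodular factor makes it the identity.
\end{proof}

We are ready for the principal result.

\begin{theorem}[{\cite[Theorem 5.12]{fm}}]\label{thin}
Let $x$ be a thin point. Then $\ov{P(x)}$ is $t$-analytic for $\Hi+C$, and it contains every $t$-analytic set $E$ with $x\in E$. In particular, it is the only maximal $t$-analytic set through $x$.
\end{theorem}

\begin{proof}
If $f\in\Hi+C$ vanishes on a non-empty relatively open subset of $\ov{P(x)}$, then the holomorphic function $f\circ L_x$ vanishes on a non-empty open set, hence identically. So $\ov{P(x)}$ is $t$-analytic.

Now let $E$ be $t$-analytic with $x\in E$, and take $(z_n)$ and $b$ as in Lemma \ref{disks}.

\smallskip
\emph{Step 1. If $h\in\Hi$ and $h\circ L_x=0$, then $h=0$ on $E$.}

Fix $\e>0$ and put
\[
S=\{n:|h|\le\e\text{ on }\Delta_n\},\qquad \Omega=\bigcup_{n\notin S}\Delta_n .
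\]
Let $u$ be the Blaschke product with zeros $z_n$, $n\in S$. Along a net $z_{n_\alpha}\to x$ we have $h\circ L_{z_{n_\alpha}}\to0$ locally uniformly. Hence $n_\alpha\in S$ eventually, and $u(x)=0$. For $n\notin S$ we have $|u|\ge|c_n|$, so by (a) Lemma \ref{tails} applies to $u$ and $\Omega$. The function $B$ that it provides vanishes near $x$ in $M(\Hi+C)$, and therefore on $E$. Since $|B|\ge1/2$ on the closure $\ov\Omega$ of $\Omega$ in $M(\Hi)$, we get $E\cap\ov\Omega=\emptyset$.

On the other hand, (b) and (F2) give
\[
\{y\in M(\Hi):|b(y)|<1/3,\ |h(y)|>\e\}\subseteq\ov\Omega,
\]
because the left side is open and its intersection with $\D$ lies in $\Omega$. Thus $|h|\le\e$ on $E\cap\{|b|<1/3\}$. As $\e$ was arbitrary, $h$ vanishes on this relative neighborhood of $x$, and hence on $E$.

\smallskip
\emph{Step 2. $E\subseteq\ov{P(x)}$.}

Let $y\in E$, and choose by (F2) a net $(w_\beta)$ in $\D$ converging to $y$. For $f\in\Hi$ put $g=f\circ L_x\in\Hi$ and $h=f-g\circ b\in\Hi$. If $a_\alpha\to x$, then $b(L_{a_\alpha}(w))\to w$ by (c). So $(g\circ b)\circ L_x=g$, that is, $h\circ L_x=0$. By Step 1, $h(y)=0$, and therefore
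\[
f\bigl(L_x(b(w_\beta))\bigr)=f(w_\beta)-h(w_\beta)\longrightarrow f(y).
\]
This holds for every $f\in\Hi$. Hence the points $L_x(b(w_\beta))$ of $P(x)$ converge to $y$.
\end{proof}

The use of $f\circ L_x\circ b$ in Step 2 comes from Hoffman's observation \cite{ho} that every bounded holomorphic function on a thin part extends to an element of $\Hi$.

\section{How far does the argument reach?}

A $t$-analytic set for a Douglas algebra is also $t$-analytic for the smaller algebra $\Hi+C$. So the inclusion $E\subseteq\ov{P(x)}$ holds in every Douglas algebra, whenever $E$ contains the thin point $x$.

Thinness enters Theorem \ref{thin} only through Lemma \ref{disks}. For a general interpolating sequence, (a) and (c) fail. Our argument therefore does not answer Question Q1 of \cite{fm}, which asks whether all maximal $t$-analytic sets are closures of Gleason parts. Nor does it decide Alling's conjecture, for which we refer to \cite{gm}.

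\end{document}
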